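\documentclass[12pt]{iopart}
\begin{document}

\newcommand{\zb}{\mbox{$\rm Z^0$}}
\newcommand{\bes}{\mbox{$\rm B^0_s$}}
\newcommand{\dstar}{\mbox{$\rm D^{*}$}}
\newcommand{\ddstar}{\mbox{$\rm D^{**}$}}
\newcommand{\bdslv}{\mbox{$\rm\bar B^0\rightarrow D^{*+}\ell^-\bar\nu$}}
\newcommand{\mvcb}{\mbox{$|V_{\rm cb}|$}}
\newcommand{\mvub}{\mbox{$|V_{\rm ub}|$}}
\newcommand{\mean}[1]{\left\langle{#1}\right\rangle}
\newcommand{\Ex}{{\rm E}}

\title{Unbiased semileptonic B measurements without the neutrino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twofold neutrino ambiguity in semileptonic B decays with a measured
flight direction is inverted exactly. Event weights are constructed which
give unbiased distributions of recoil, decay angles and proper time, for any
form factors and any production spectrum. For an ideal detector, the summed
variance of a binned decay distribution need be no more than twice that
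obtained by observing the neutrino. In fine bins this at least halves the
number of events required when a solution is chosen at random, and a refined
weight improves on every rule for choosing one from the same information.
Selection cuts, vertex resolution and \ddstar\ background are also treated,
with applications to lifetimes, mixing, \mvcb\ and \mvub.
\end{abstract}

\section{Introduction}

Much of the b physics programme at the \zb\ resonance, reviewed by Hawkings
and Willocq \cite{hw}, rests on semileptonic decays. The escaping neutrino
smears the proper time in lifetime and mixing analyses. It also smears the
recoil $\omega$ used to extract \mvcb, for which the LEP resolution was
0.07--0.15.

The problem persists today. The B flight direction fixes the neutrino
momentum up to a twofold ambiguity \cite{dambach}, and it is usual to select
one solution and describe the resulting migration by simulation. A regression
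on the flight vector finds the correct solution in about 70\,\% of events
\cite{ciezarek}, and neural networks have also been used \cite{ge,kats}. The
LHCb form factor measurement of December 2026 selects a solution at random
\cite{lhcb26}. Angular templates can remove much of the dependence on the
decay model \cite{hill}, but are built from simulated events.

Ambiguous final states have also been studied more generally. Nachtmann and
Nagel constructed optimal observables for a finite set of couplings
\cite{nachtmann}, and Ai {\em et al.\/} characterised the information which
can be lost in terms of null modes \cite{ai}. Ping weights the two solutions
in $\tau$ pair events by their relative probabilities \cite{ping}. Kawabata
{\em et al.\/} used isotropy to find lepton energy weights which are
insensitive to the parent velocity \cite{kawabata}.

Here the ambiguity in B decays is shown to have a bounded inverse on arbitrary
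distributions, so that neither a parameterisation nor a regularisation is
needed. The main results are the exact weight (\ref{e:weight}), the sharp
variance bound (\ref{e:two}), and the comparison with existing methods in
section~\ref{s:compare}. They improve the method of measurement: no data are
analysed, and no world average is changed. Except in sections~\ref{s:cuts}
and~\ref{s:res}, the detector is taken to have full acceptance and to measure
the visible momenta and the vertices exactly.

\section{Neutrino reconstruction}

\subsection{The two solutions}

Consider a spinless or unpolarised hadron of mass $M$, decaying to one
massless neutrino and a visible system of mass $m$. With $R=\ln(M/m)$, the
visible energy and momentum in the parent rest frame are $m\cosh R$ and
$m\sinh R$. Let $y$ and $Y$ be the laboratory rapidities of the parent and of
the visible system along the flight direction ${\bf n}$. The decay length for
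proper time $t$ is $L=t\sinh y$. If $m_T$ is the visible transverse mass with
respect to ${\bf n}$, then $m_T\cosh(Y-y)=m\cosh R$. The two solutions are
therefore
\[
y=Y\pm\zeta,\qquad \cosh\zeta=\frac{m\cosh R}{m_T}.
\]

Let ${\bf a}$ be the neutrino direction in the visible rest frame, with axes
attached to the visible particles. If these define only one axis, the
remaining azimuth is assigned at random. The unknown kinematics are described
by $x=({\bf a},y)$. In averages, $x$ denotes the true solution and
$x'=({\bf a}',y')$ the false one. Any symmetric function of $x$ and $x'$ is
observable. The invariants of the visible system, $L$, ${\bf n}$ and any
flavour tag are held fixed, and all functions may depend on them.

At fixed $x$ the orientation of the decay in the parent frame is uniformly
distributed, whatever the dynamics. The average over this orientation is
written $\mean{\ldots}_x$, and the average over all events $\Ex[\ldots]$. If
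$\theta$ is the angle between the visible momentum and ${\bf n}$ in the parent
frame, $s=Y-y$ satisfies $\tanh s=\tanh R\cos\theta$. Its distribution is thus
\begin{equation}
\frac{\coth R}{2\cosh^2s}\,ds,\qquad -R\leq s\leq R . \label{e:s}
\end{equation}
In the visible frame the parent four-velocity is $u=(\cosh R,{\bf a}\sinh R)$.
Evaluating $u\cdot u'=\cosh(y'-y)$ in that frame gives
\begin{equation}
y'=y+2s,\qquad
{\bf a}\cdot{\bf a}'=X(s)\equiv1-\frac{2\sinh^2s}{\sinh^2R}. \label{e:X}
\end{equation}
The azimuth of ${\bf a}'$ about ${\bf a}$ is uniform and independent of $s$,
since rotations about the neutrino axis commute with the boost between the
two frames.

The distribution of the false solution is therefore fixed by $R$ alone. It
defines an operator $(Kh)(x)=\mean{h(x')}_x$. Scalar products $(f,g)$ and norms
are taken with the measure $dx=d\Omega_{\bf a}\,dy/4\pi$.
Equations~(\ref{e:s}) and~(\ref{e:X}) are unchanged when the solutions are
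exchanged, so for any $F$
\begin{equation}
\int dx\,\mean{F(x,x')}_x=\int dx\,\mean{F(x',x)}_x . \label{e:sym}
\end{equation}
In particular $K$ is self-adjoint. By the addition theorem for spherical
harmonics, it multiplies $Y_{lm}({\bf a})e^{iky}$ by
\[
\lambda_l(k)=\coth R\int_0^R\frac{P_l(X(s))\cos2ks}{\cosh^2s}\,ds .
\]

\subsection{Bounds on the eigenvalues}

An eigenvalue of $-1$ would correspond to a distortion of the true
distribution which is cancelled by the false solutions. Values approaching
$-1$ would make the inversion unstable. Both possibilities are controlled by
the bounds
\begin{equation}
\lambda_l(0)>0,\qquad \lambda_l(k)\geq-0.218\,R\coth R , \label{e:bounds}
\end{equation}
which hold for all $l$ and all real $k$. The proof has three steps.

(i) The factor $1/\cosh^2s=[1+\frac12(1-X)\sinh^2R]^{-1}$ is a power series in
$X$ whose coefficients are positive and sum to one. Also, $XP_l$ is a convex
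combination of $P_{l+1}$ and $P_{l-1}$. Hence $\lambda_l(k)\tanh R$ is a convex
combination of the real parts of
\[
g_j(k)=\int_0^RP_j(X(s))\,e^{2iks}\,ds,\qquad j=0,1,2,\ldots
\]

(ii) Four-velocities form a three-dimensional hyperbolic space, in which the
two solutions lie on a sphere of radius $R$, a distance $\delta=2|s|$ apart.
By (\ref{e:X}), the area element of this sphere is
$2\pi\sinh^2R\,|dX|=2\pi\sinh\delta\,d\delta$. Thus $g_j$ is the eigenvalue, on
harmonics of degree $j$, of the kernel $e^{ik\delta}/(4\pi\sinh\delta)$
restricted to the sphere. For $k>0$ this kernel is the outgoing Green function
of $-\nabla^2-1-k^2$. Separating variables and removing a factor $1/\sinh r$
shows that $g_j$ is the outgoing Green function of
\begin{equation}
\psi''=(V-k^2)\psi,\qquad V(r)=\frac{j(j+1)}{\sinh^2r}, \label{e:radial}
\end{equation}
evaluated with both points at $r=R$.

Write the solution with $\psi\sim e^{ikr}$ at infinity in amplitude and phase
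form \cite{milne}. With $U=|\psi|^2$, conservation of the Wronskian gives, up
to a constant phase,
\[
\psi=\sqrt U\,e^{i\phi},\qquad \phi(r)=k\int_0^r\frac{dr'}{U(r')} .
\]
The solution regular at the origin is $\sqrt U\sin\phi$, and the Wronskian of
the two is $k$. It follows that $g_j=Ue^{i\phi}\sin\phi/k$ at $r=R$, so that
\begin{equation}
{\rm Re}\,g_j=\frac{\sin2\phi(R)}{2\phi(R)}\int_0^R\frac{U(R)}{U(r)}\,dr .
\label{e:reg}
\end{equation}

(iii) Products of solutions of (\ref{e:radial}) obey $U'''=4(V-k^2)U'+2V'U$.
The solutions of this equation are spanned by $|\psi|^2$, $\psi^2$ and
$\bar\psi^2$, so $|\psi|^2$ is the only one tending to 1 at infinity.
Substituting $U=\sum_iU_i\sinh^{-2i}r$ with $U_0=1$ gives
\[
U_{i+1}=\frac{(2i+1)\,[\,j(j+1)-i(i+1)\,]}{2(i+1)\,[\,(i+1)^2+k^2\,]}\,U_i .
\]
The series ends at $i=j$ and has positive coefficients. Hence $U$ is
non-increasing, and the integral in (\ref{e:reg}) lies between 0 and $R$.
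Since $\sin z/z>-0.218$, the second bound in (\ref{e:bounds}) follows. As
$k\rightarrow0$ the $U_i$ stay finite and $\phi(R)\rightarrow0$, which gives
the first.

\subsection{Unbiased weights}

Equation~(\ref{e:bounds}) implies
\[
1+K\geq c_R\equiv1-0.218\,R\coth R .
\]
For \bdslv\ decays, $R<0.966$ and $c_R>0.71$. Even for
$\rm\bar B\rightarrow\pi e\bar\nu$, $c_R>0.19$. The operator $1+K$ therefore
has a bounded inverse in every semileptonic B decay. For any square integrable
function $f(x)$, define the observable weight
\begin{equation}
W_f=h(x)+h(x'),\qquad h=(1+K)^{-1}f . \label{e:weight}
\end{equation}
Explicitly, $h$ is found by dividing each component of $f$ by
$1+\lambda_l(k)$. Then
\[
\mean{W_f}_x=h(x)+(Kh)(x)=f(x)
\]
for almost every $x$. The sum of $W_f$ over a sample thus has the same
expectation as the sum of $f$ over the true solutions, for any form factors,
production spectrum and decay time distribution. If the density $p(x)$ of true
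solutions is at most $p_{\max}$, equation~(\ref{e:sym}) gives
\begin{equation}
\Ex[W_f^2]\leq2p_{\max}\,(h,(1+K)h)\leq\frac{2p_{\max}}{c_R}\,\|f\|^2 .
\label{e:var}
\end{equation}
This bound does not deteriorate when $f$ varies rapidly.

\subsection{Selection cuts}\label{s:cuts}

An efficiency which is bounded away from zero is corrected by dividing each
weight by it. Cuts which remove some configurations entirely need a different
treatment. Let $A(x,x')$ be the probability to accept an event, averaged over
its azimuth about ${\bf n}$. It depends only on observed quantities, so it is
symmetric and involves no physics model. Require both solutions to lie in a
bounded fiducial region, and suppose that $\bar A(x)=\mean{A}_x$ is bounded
away from zero there. The weight $h(x)+h(x')$ is then unbiased if
\[
(\bar A+K_A)h=f,\qquad (K_Ah)(x)=\mean{A\,h(x')}_x .
\]

Restricted to a finite interval of $y$, the operator $K$ is compact. Indeed,
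each block of fixed $l$ is Hilbert--Schmidt, with operator norm at most
$\mean{|P_l(X)|}$, which tends to zero as $l\rightarrow\infty$. A positivity
preserving operator on $L^2$ which is dominated by a compact one is itself
compact \cite{dodds}, so $K_A$ is compact. By the Fredholm alternative,
$\bar A+K_A$ has a bounded inverse apart from at most finitely many null
functions. From (\ref{e:sym}),
\[
(h,(\bar A+K_A)h)=\frac12\int dx\,\mean{A\,[h(x)+h(x')]^2}_x ,
\]
so a null function must change sign across almost every accepted pair on which
it is non-zero. This requires two disjoint regions, each of whose accepted
decays always have their false solution in the other. Unless the cuts create
such regions, exact weights exist for all square integrable $f$ in the
fiducial region. Their variance depends on the cuts.

\section{b hadron lifetimes}

Semileptonic decay time measurements usually correct the visible momentum by a
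simulated $k$-factor (see for example \cite{lhcbk}). For a single missing
neutrino, an exact correction can be written down at any boost. From
(\ref{e:s}) and (\ref{e:X}),
\[
\mean{e^{-jy'}}_x=\mu_j\,e^{-jy},\qquad
\mu_j=\coth R\int_0^R\frac{\cosh2js}{\cosh^2s}\,ds .
\]
The proper time is $t=L/\sinh y=2L\sum_{j\,{\rm odd}}e^{-jy}$, and
$e^{-jy}+e^{-jy'}=2e^{-jY}\cosh j\zeta$. Hence
\[
\hat t=4L\sum_{j=1,3,\ldots}\frac{e^{-jY}\cosh j\zeta}{1+\mu_j}
\]
satisfies $\mean{\hat t\,}_x=t$. The average can be taken term by term because
all terms are positive.

At large boost only the first term matters. Since $1+\mu_1=2R\coth R$, it is
\[
\hat t\simeq\frac{2Lm}{E_{\rm vis}+p^{\parallel}_{\rm vis}}\,\frac{\sinh R}{R}
\simeq t\,\frac{\sinh R}{R\,(\cosh R+\sinh R\cos\theta)} .
\]
The mean square of $\hat t/t$ is then $(\sinh R/R)^2$, which is below 1.353 for
\bdslv. In this limit, the mean of $\hat t$ over $N$ such decays measures the
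lifetime with a relative error below $(2\times1.353-1)^{1/2}/\sqrt N$, or
$1.31/\sqrt N$.

The same argument shows that
$4L^2\sum_{j\,{\rm even}}j\,e^{-jY}\cosh j\zeta/(1+\mu_j)$ has mean $t^2$. This
gives access to the \bes\ width difference. For an untagged flavour-specific
rate proportional to $e^{-\Gamma t}\cosh(\Delta\Gamma t/2)$,
\[
\frac{\Ex[t^2]}{2\,\Ex[t]^2}=\frac{1+3y_{\rm s}^2}{(1+y_{\rm s}^2)^2},\qquad
y_{\rm s}=\frac{\Delta\Gamma}{2\Gamma}.
\]

\section{B mixing}

For a pure sample with mistag rate $w$, the significance of an oscillation
signal is conventionally estimated as \cite{hw,moser}
\[
S=\sqrt{N/2}\,(1-2w)\,e^{-\frac12(\Delta m\,\sigma_t)^2},
\]
where the missing momentum makes $\sigma_t$ grow with $t$. Dambach
{\em et al.\/} reduced this damping by retaining both solutions and treating
the false one as background \cite{dambach}. The weight (\ref{e:weight})
subtracts that background exactly.

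Let the B rapidities lie in a finite interval with $y>0$ at both ends, and take
$f=\cos(\nu L/\sinh y)$ in this interval and zero outside. The sum of $\pm W_f$
over events tagged as unmixed ($+$) and mixed ($-$) then estimates the cosine
transform of the true difference in rates, without bias at any frequency $\nu$.

As $\nu\rightarrow\infty$, $f$ tends weakly to zero, so $\|Kf\|\rightarrow0$ by
compactness and $W_f$ approaches $f(x)+f(x')$. Each term has a limiting mean
square of at most $\frac12$, and their product averages to zero by the
Riemann--Lebesgue lemma. Neglecting $\Delta\Gamma$, the mean signed weight at
$\nu=\Delta m$ tends to $(1-2w)/2$. For bounded densities the limiting
significance is therefore at least $\sqrt{N/4}\,(1-2w)$. The exact subtraction
thus costs nothing at high frequency compared with simply using both
solutions. The damping due to vertex resolution remains.

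\section{Measurements of \mvcb}

\subsection{The recoil spectrum}

The recoil $\omega=u\cdot v_{\rm D^*}$ and the decay angles in \bdslv\ depend on
${\bf a}$ but not on $y$. For such functions $K$ acts on the sphere alone, with
eigenvalues $\lambda_l(0)$. By (\ref{e:bounds}) it is then a positive operator.

Since $\omega$ is linear in ${\bf a}$, its unbiased estimate is
\[
\hat\omega=\omega_0+\frac{\omega+\omega'-2\omega_0}{1+\lambda_1(0)},\qquad
\lambda_1(0)=1-\frac{2(R\coth R-1)}{\sinh^2R},
\]
where $\omega_0=\gamma_{\rm D^*}\cosh R$ and $\gamma_{\rm D^*}$ is the Lorentz
factor of the \dstar\ in the visible frame. A randomly chosen solution instead
reduces $\omega-\omega_0$ on average by the factor $[1+\lambda_1(0)]/2$, which
is 0.67 at the largest visible mass and 0.77 at the smallest.

The extrapolation to zero recoil can also be written as a sum over events. The
rate is $d\Gamma/d\omega={\cal K}(\omega){\cal F}^2(\omega)\mvcb^2$, with
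${\cal K}$ a known kinematic factor. Suppose ${\cal F}^2$ is described by a
polynomial of degree $J$. Let $Q$ be the polynomial of degree $J$ satisfying
$\int{\cal K}Q\,\omega^i\,d\omega=1$ for $i=0,\ldots,J$. Then
$\int Q\,d\Gamma={\cal F}^2(1)\mvcb^2$, which is estimated without bias by
\[
\frac{1}{N_{\rm B}\tau_{\rm B}}\sum_{\rm events}W_Q .
\]
Here $N_{\rm B}$ is the number of B mesons multiplied by the charm branching
ratios. The choice of $J$ and the value of ${\cal F}(1)$ remain theoretical
inputs.

\subsection{Statistical precision}

The weight (\ref{e:weight}) is not the only unbiased one, and the freedom can
be used to reduce the variance. In this subsection $x={\bf a}$, and $p$ is the
true density of ${\bf a}$ at fixed visible invariants. Let $p_0$ be a reference
function, bounded above and away from zero, and let primes denote evaluation
at $x'$. Consider
\begin{equation}
W=\frac{g+g'}{p_0+p_0'},\qquad
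Tg\equiv\mean{\frac{g+g'}{p_0+p_0'}}_x=f . \label{e:opt}
\end{equation}
This weight is unbiased whatever $p_0$ is used.

To solve for $g$, write $T=D+C$, where $D$ is multiplication by
$\mean{1/(p_0+p_0')}_x$ and $Cg=\mean{g'/(p_0+p_0')}_x$. The positivity of $K$
gives
\[
(g,Cg)=\int_0^\infty dv\,\left(ge^{-vp_0},\,K[\,ge^{-vp_0}]\right)\geq0 ,
\]
and Jensen's inequality gives $D\geq1/(p_0+Kp_0)$. Hence $T$ is invertible, and
$T^{-1}$ is bounded above by multiplication by $p_0+Kp_0$.

Rescaling $p_0$ does not change $W$, so its scale can be chosen such that
$p\leq p_0$. Using (\ref{e:sym}) twice,
\begin{eqnarray}
\Ex[W^2] & \leq & \frac12\int dx\,\mean{(p_0+p_0')W^2}_x
 =\frac12\int dx\,\mean{(g+g')W}_x \nonumber\\
 & = & (f,T^{-1}f)\leq\int dx\,f^2\,(p_0+Kp_0) . \label{e:chain}
\end{eqnarray}
For $p_0=p$ the last expression is $\Ex[f(x)^2+f(x')^2]$. If $p$ has zeros,
this value is approached arbitrarily closely by adding a small constant to
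$p_0$. A wrong reference function can increase the variance, by an amount
limited by (\ref{e:chain}), but cannot cause a bias.

Now let $f$ be the indicator function of bin $i$, in any binning of $\omega$ and
the decay angles. For a Poisson sample of mean size $N$, the estimated yield
$\hat N_i=\sum W$ has variance $N\,\Ex[W^2]$. Let $N_i$ and $N_i'$ be the
expected numbers of true and false solutions in the bin. With $p_0=p$,
\begin{equation}
\Ex[\hat N_i]=N_i,\qquad {\rm Var}\,\hat N_i\leq N_i+N_i',\qquad
\sum_i{\rm Var}\,\hat N_i\leq2N . \label{e:two}
\end{equation}
An experiment observing the neutrino would have a summed variance of $N$. The
ambiguity thus costs at most a factor of two overall, for any form factors and
however fine the bins. A sparsely populated bin with $N_i'>N_i$ can lose more.

With $p_0=p$, no unbiased weight which is invariant under boosts along
${\bf n}$ does better. Such a weight can depend on ${\bf a}$, ${\bf a}'$, the
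azimuth about ${\bf n}$ and which solution is the faster. The last two are
independent of ${\bf a}$, ${\bf a}'$ and of which solution is true, so averaging
over them cannot increase the variance. What remains has the form $W+Z$, with
$Z$ symmetric and $\mean{Z}_x=0$. Then
\[
\Ex[WZ]=\frac12\int dx\,\mean{(g+g')Z}_x=\int dx\,g\mean{Z}_x=0 ,
\]
so $\Ex[(W+Z)^2]\geq\Ex[W^2]$.

The factor of two is sharp within this class. Let $\epsilon=\sup Kf$ be the
largest probability for a false solution to fall in the bin, which tends to
zero as the bin shrinks. For constant $p$, the optimal weight has
\[
\Ex[W^2]=2(f,(1+K)^{-1}f)\geq2(f,(1-K)f)\geq2(1-\epsilon)\|f\|^2 ,
\]
compared with $\|f\|^2$ when the neutrino is observed.

\subsection{Comparison with choosing one solution}\label{s:compare}

The comparisons below are for fine bins, with densities which are bounded
above, and bounded away from zero within the bin. They use
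$\|Kf\|^2\leq\epsilon\int Kf\,dx=\epsilon\|f\|^2$. The gain for coarse bins or
for fits with few parameters may be smaller.

Suppose first that one solution is kept at random, as in \cite{lhcb26}. The only
unbiased function of its direction is $2(1+K)^{-1}f$, which differs from $2f$
by at most $2\sqrt\epsilon\,\|f\|$ in norm. The retained solution has density
$(p+Kp)/2$, so the variance of the bin yield is
\[
2(N_i+N_i')\,[1+O(\sqrt\epsilon)] .
\]
This is twice the upper bound in (\ref{e:two}). For the same precision on a
finely binned, model independent spectrum, the weights (\ref{e:opt}) need at
most half as many events.

The methods of \cite{ciezarek,ge} gain by using the production spectrum. This
information can be included without giving up exactness. Restore
$x=({\bf a},y)$, and let $\beta=p_0/(p_0+p_0')$, where $p_0(x)$ is now a model of
the joint density at the observed flight vector. With
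$\bar\beta(x)=\mean{\beta}_x$, define the symmetric weight
\[
G=\beta\,\frac{f(x)}{\bar\beta(x)}+(1-\beta)\,\frac{f(x')}{\bar\beta(x')} .
\]
Then $\mean{G}_x=f+b$, where $b$ is a calculable function satisfying
$0\leq b\leq{\rm const}\times Kf$. The weight $G-W_b$, with $W_b$ from
(\ref{e:weight}), is exactly unbiased even if the model is wrong. By
(\ref{e:var}), $\Ex[W_b^2]=O(\epsilon)\|f\|^2$, and the cross term in $\Ex[G^2]$
is of the same order. If the model is right, (\ref{e:sym}) therefore gives
\begin{equation}
\Ex[(G-W_b)^2]=[1+O(\sqrt\epsilon)]\int dx\,\frac{pf}{\mean{\beta}_x} .
\label{e:soft}
\end{equation}

Consider any rule which chooses a solution from the same information, and let
$\chi=1$ if it chooses $x$ and $\chi=0$ otherwise. Grant it perfect knowledge of
the mean number of false solutions to be subtracted. Its efficiency-corrected
count $f/\mean{\chi}_x$, evaluated at the chosen solution, has mean square
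\begin{equation}
\int dx\,f\,\frac{\mean{(p+p')\chi}_x}{\mean{\chi}_x^2}
=\int dx\,pf\,\frac{\mean{\chi/\beta}_x}{\mean{\chi}_x^2}
\geq\int dx\,\frac{pf}{\mean{\chi\beta}_x} , \label{e:hard}
\end{equation}
by the Cauchy--Schwarz inequality. This exceeds the integral in (\ref{e:soft})
whenever the rule sometimes rejects a true solution in the bin.

As an illustration, suppose the favoured solution has probability 0.7 in every
event and is the true one for 70\,\% of the decays at each $x$ in the bin. The
denominators in (\ref{e:soft}) and (\ref{e:hard}) are then 0.58 and 0.49, so
choosing it requires 18\,\% more events. Methods which use further
measurements, such as the missing energy \cite{hw,kats}, are outside this
comparison.

\subsection{Vertex resolution and \ddstar\ background}\label{s:res}

Vertex resolution smears ${\bf n}$ and leaves some events with no real solution.
In addition, $\rm\bar B\rightarrow D^{**}\ell\bar\nu$ decays give a non-zero
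missing mass. This background was the dominant experimental systematic error
on \mvcb\ at LEP, where its $\omega$ spectrum was taken from theory
\cite{hw,llsw}. Both effects can be treated exactly for moments. The
construction extends the classical inversion for projected velocities
\cite{chandra} to the joint distribution of all the decay invariants. The
transverse momentum of the charm hadron has been used in a fit for \mvcb\ by
LHCb \cite{lhcbvcb}.

Allow any missing mass, and let $u=(u^0,{\bf u})$ be the parent four-velocity in
the visible frame. Let $\kappa$ be a null vector with fixed components in that
frame. Its laboratory energy $\kappa_{\rm lab}$ and its angle $\alpha$ to
${\bf n}$ are observable. Its transverse component is the same in the parent
frame, where it is isotropic and has energy $u\cdot\kappa$. Hence
\begin{equation}
\mean{\kappa_{\rm lab}^{2j}\sin^{2j}\alpha}
=\frac{(2j)!!}{(2j+1)!!}\,(u\cdot\kappa)^{2j} . \label{e:null}
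\end{equation}

Suppose the measured direction $\tilde{\bf n}$ is distributed symmetrically
about ${\bf n}$, and that the mean $\sigma_l$ of
$P_l({\bf n}\cdot\tilde{\bf n})$ is non-zero and known for each event. By the
addition theorem, $P_l(\cos\tilde\alpha)/\sigma_l$ has mean $P_l(\cos\alpha)$.
Expanding $\sin^{2j}\alpha$ in Legendre polynomials and making this replacement
therefore leaves (\ref{e:null}) exact. No quadratic equation is solved, so no
event is rejected. For example, applying the same reasoning to the laboratory
\dstar\ momentum shows that
\[
\frac{|{\bf p}_{\rm D^*}|^2}{m_{\rm D^*}^2}
\left[1-\frac{P_2(\cos\tilde\alpha_{\rm D^*})}{\sigma_2}\right]
\]
has mean $\omega^2-1$, for signal and \ddstar\ decays alike.

The tensor powers of null vectors span the symmetric traceless tensors, since
these form an irreducible representation of the Lorentz group. As $u^2=1$,
equation~(\ref{e:null}) provides an unbiased weight for every even polynomial
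in $u$. For signal decays this includes every polynomial in
${\bf a}=u^0{\bf u}/(\sinh R\cosh R)$.

Even polynomials separate the points of the bounded physical region of $u$, so
by the Stone--Weierstrass theorem their means determine its distribution. The
data therefore determine the joint distribution of $\omega$ and
$m_{\rm miss}^2=M^2+m^2-2Mmu^0$, with no model of the \ddstar\ form factors.

The signal can be isolated explicitly. For parents of mass $M$, the quantity
$\eta=|{\bf u}|^2/\sinh^2R$ equals one for signal and is smaller for any
positive missing mass. For a non-negative even polynomial $f$, the measurable
quantities $\Ex[f\eta^j]$ are thus upper bounds on the signal contribution to
$\Ex[f]$, and decrease to it as $j\rightarrow\infty$ by dominated convergence.
The bound (\ref{e:two}) does not apply to these weights, whose variance can
grow rapidly with $j$. How many moments are usable will depend on the
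experiment.

\section{Measurements of \mvub}

Charmless decays have lighter visible systems, and their two solutions can be
further apart. The LHCb measurement with
$\rm\Lambda_b^0\rightarrow p\mu^-\bar\nu$ controlled the migration by requiring
both solutions to lie in a single $q^2$ interval \cite{lhcbvub,ciezarek}.

Since $\lambda_l(0)>0$ for every $R$, the bound (\ref{e:two}) applies unchanged
to the $q^2$ spectra of $\rm\bar B\rightarrow\pi\ell\bar\nu$ and
$\rm\bar B^0_s\rightarrow K^+\ell^-\bar\nu$ decays. For the latter with a muon,
$R<2.20$ and $c_R>0.50$, so the refined weight of section~\ref{s:compare} is
also stable.

The results extend to $\rm\Lambda_b^0$ decays if the polarisation along
${\bf n}$ vanishes, since a transverse polarisation cancels in the average over
azimuth. They do not apply directly to the longitudinally polarised baryons
produced in \zb\ decays.

\section{Conclusions}

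The distribution of the false neutrino solution in a semileptonic B decay
depends only on the ratio of the visible and parent masses, and its effect can
be removed by a bounded operator. Lifetimes, oscillation amplitudes and the
spectra used for \mvcb\ and \mvub\ can therefore be estimated with no bias from
the modelling of production or decay. For an ideal detector, the summed
variance of a binned decay distribution need be no more than twice that with
the neutrino observed. In fine bins, the weights need at most half the events
required by a random choice of solution, and fewer than any rule for choosing
one from the same information.

Exact weights also exist in the presence of selection cuts, under the
conditions of section~\ref{s:cuts}, and for moments in the presence of vertex
resolution and \ddstar\ background. Hard cuts and resolution have been treated
separately, and the factor of two has not been proved for either. The gain in
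a particular experiment must still be established with its own detector
response.

\end{document}
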